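\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ovt}{\mathbin{\overline\otimes}}
\newcommand{\WAO}{\textup{(W$^*$AO)}}

\title{\bf Biexactness of $q$-Araki--Woods factors\\ and mixed $q$-Gaussian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

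\begin{document}
\maketitle

\begin{abstract}
We prove that, for $q\neq0$, a $q$-Araki--Woods factor is biexact if and only if its orthogonal representation is finite dimensional. In particular, finite and infinite dimensional representations never give isomorphic factors, which settles a conjecture of Kumar, Skalski and Wasilewski. We then determine which mixed $q$-Gaussian algebras with infinitely many generators and $\sup|q_{ij}|<1$ are biexact. This happens exactly when every pointwise cluster point of the columns of $(q_{ij})$ has $\ell^2$-norm at most one.
\end{abstract}

\section{Introduction}

To a parameter $-1<q<1$ and a strongly continuous orthogonal representation $U:\R\to\mathcal O(H_\R)$, Hiai \cite{Hi03} associated the $q$-Araki--Woods algebra $\Gamma_q(H_\R,U_t)''$. This family contains the $q$-Gaussian algebras \cite{BS91}, for which $U$ is trivial, and Shlyakhtenko's free Araki--Woods factors \cite{Sh97}, for which $q=0$. It is a factor whenever $\dim H_\R\geq2$ \cite{KSW23}.

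In this paper, we study these algebras through Ozawa's condition (AO) \cite{Oz04} and its von Neumann algebraic forms. These are the W$^*$-Akemann--Ostrand property \WAO\ \cite{Oz10,Ca23} and the stronger property of \emph{biexactness} of Ding and Peterson \cite{DP23}. They express that the left and right actions on the standard Hilbert space are independent modulo compact operators, and they are isomorphism invariants. Free Araki--Woods factors with separable predual have them, and so do the algebras $\Gamma_q(H_\R,U_t)''$ with $\dim H_\R<\infty$.

For $q\neq0$, the first obstruction in infinite dimension was found by Borst, Caspers, Klisse and Wasilewski \cite{BCKW23}, for $q$-Gaussian $C^*$-algebras. Caspers \cite{Ca23} carried it over to the von Neumann algebras. Kumar, Skalski and Wasilewski then conjectured, at the end of \cite{KSW23}, that for $q\neq0$ an infinite dimensional representation and a finite dimensional one never give isomorphic factors.

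Write $U_t=A^{it}$. Ding and Tan \cite{DT25} extended the obstruction to representations that have a weakly mixing part, or an infinite dimensional almost periodic part with bounded spectrum. This covers the case in which some compact interval of $(0,\infty)$ has an infinite dimensional spectral subspace for $A$. The remaining representations are almost periodic, and their eigenvalues have finite multiplicity and accumulate only at $0$ and $\infty$. The obstructions above are built from an orthonormal sequence of vectors of length one which is uniformly bounded for both the left and the right action. In the remaining case there is no such sequence.

Our first main theorem covers every representation.

\begin{thmA}\label{thmA}
Let $-1<q<1$ with $q\neq0$, and put $M=\Gamma_q(H_\R,U_t)''$. The following conditions are equivalent:
\begin{enumerate}
\item $\dim H_\R<\infty$;
\item $M$ is biexact;
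\item $M$ has \WAO.
\end{enumerate}
\end{thmA}

The new implication is (3)$\Rightarrow$(1), and it comes from vectors of length two. Let $c$ be the generalized circular element of an eigenvector of $A$ with a large eigenvalue $a$. Then $c$ is close to a creation operator, so that $c^*c-qcc^*$ is within $O(a^{-1/2})$ of a scalar. We subtract the scalar and multiply by $a^{1/2}$. The result lies in the centralizer, and both its operator norm and its $L^2$-norm are of order one, \emph{independently of $a$}. To these elements we apply the norm comparison of \cite{BCKW23,Ca23}. The proof does not use \cite{DT25}.

\medskip

We next let the parameter depend on the generators. Let $Q=(q_{ij})_{i,j\in\N}$ be a real symmetric matrix with $\sup_{i,j}|q_{ij}|<1$, and let $M_Q$ be the mixed $q$-Gaussian algebra of Bo\.zejko and Speicher \cite{BS94}. Two extreme cases are understood. If the entries are small and decay fast enough, then $M_Q\cong L(\mathbb F_\infty)$ \cite{NZ18}. If they are constant and nonzero, then $M_Q$ is not biexact \cite{Ca23,DP23}. Put
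\[
\kappa(Q):=\sup_{n\in\N}\ \limsup_{j\to\infty}\Bigl(\sum_{i=1}^nq_{ij}^2\Bigr)^{1/2}\in[0,\infty].
\]
This is the supremum of the $\ell^2$-norms of the pointwise cluster points of the columns of $Q$. Our second main theorem locates the transition exactly.

\begin{thmA}\label{thmB}
Let $Q$ be as above. The following conditions are equivalent:
\begin{enumerate}
\item $\kappa(Q)\leq1$;
\item $M_Q$ is biexact;
\item $M_Q$ has \WAO.
\end{enumerate}
\end{thmA}

For (3)$\Rightarrow$(1), we test \WAO\ on Wick words of arbitrarily large length, using Nou's estimates \cite{No04}. Passing to long words removes the constants and gives the threshold $1$. For (1)$\Rightarrow$(2), we follow the deformation approach to biexactness of \cite{DP23}, in the form given by Ding and Yang \cite{DY26}. We add two ingredients to it. The first is a Hilbert--Schmidt criterion for coarseness, a letter-by-letter version of Avsec's bimodule estimate \cite{Av11}. The second is an auxiliary generator that almost commutes with all the others. It turns the inequality $\kappa(Q)\leq1$ into the strict inequality required by the criterion.

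\subsubsection*{Application 1: The conjecture of Kumar, Skalski and Wasilewski}

Property \WAO\ passes to subalgebras with expectation. We therefore obtain the conjecture in a stronger form, which concerns embeddings and allows the parameter to change.

\begin{corA}\label{corC}
Let $q\neq0$, let $H_\R$ be infinite dimensional, and put $M=\Gamma_q(H_\R,U_t)''$.
\begin{enumerate}
\item For every $q'\in(-1,1)$ and every finite dimensional representation $(K_\R,V_t)$, the factor $M$ does not embed with expectation into $\Gamma_{q'}(K_\R,V_t)''$. In particular, these algebras are not isomorphic.
\item $M$ does not embed with expectation into a free Araki--Woods factor with separable predual.
\item If $U$ is almost periodic, the centralizer of the vacuum state of $M$ does not embed into a free group factor.
\end{enumerate}
\end{corA}

\subsubsection*{Application 2: A transition in a one-parameter family}

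Theorem~\ref{thmB} gives many biexact algebras with infinitely many generators, with no smallness assumption on the entries.

\begin{corA}\label{corD}
Let $Q$ be as above.
\begin{enumerate}
\item If $\lim_jq_{ij}=0$ for every $i$, then $M_Q$ is biexact.
\item Let $q_{ij}=q^{\min(i,j)}$ for $i,j\geq1$, where $|q|<1$. Then $M_Q$ is biexact if and only if $|q|\leq1/\sqrt2$. For $|q|>1/\sqrt2$, it does not embed into a free group factor.
\end{enumerate}
\end{corA}

\tableofcontents

\section{Preliminaries}

Von Neumann algebras are $\sigma$-finite, and embeddings are unital and normal. Inner products are linear in the second variable. We write $\odot$ for the algebraic tensor product and $\K$ for the compact operators.

\subsection{$q$-Araki--Woods factors}

We recall the facts we need from \cite{BS91,Hi03}. Let $H$ be the complexification of $H_\R$ and let $I$ be its conjugation. We have $U_t=A^{it}$ with $IAI=A^{-1}$, and we put $S=IA^{-1/2}$. The $q$-Fock space $\F_q(H)=\bigoplus_{n\geq0}H^{\otimes n}$ has vacuum vector $\Omega$ and inner product
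\[
\langle\xi_1\otimes\cdots\otimes\xi_n,\eta_1\otimes\cdots\otimes\eta_n\rangle
=\sum_{\sigma\in S_n}q^{\operatorname{inv}(\sigma)}\prod_{p=1}^n\langle\xi_p,\eta_{\sigma(p)}\rangle .
\]
The left creation operators satisfy
\begin{equation}\label{eq-qccr}
\ell(\xi)^*\ell(\eta)-q\,\ell(\eta)\ell(\xi)^*=\langle\xi,\eta\rangle1 .
\end{equation}
Put $C_q=(1-|q|)^{-1}$. For every finite orthonormal family $(h_k)_k$ in $H$,
\begin{equation}\label{eq-row}
\Bigl\|\sum_k\ell(h_k)\ell(h_k)^*\Bigr\|\leq C_q .
\end{equation}

For $\xi\in\dom S$, put $W(\xi)=\ell(\xi)+\ell(S\xi)^*$. These operators generate a unital $C^*$-algebra $A_q$ and the von Neumann algebra $M=\Gamma_q(H_\R,U_t)''$. The vacuum state $\varphi$ is faithful on $M$, and $\F_q(H)$ is the standard Hilbert space. On $H^{\otimes n}$, the modular objects are given by
\[
\Delta^{it}=(A^{-it})^{\otimes n},\qquad
J(\xi_1\otimes\cdots\otimes\xi_n)=I\xi_n\otimes\cdots\otimes I\xi_1 .
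\]
We denote the centralizer of $\varphi$ by $M_\varphi$.

\subsection{Mixed $q$-Gaussian algebras}\label{sub-mixed}

Let $Q=(q_{ij})$ be a real symmetric matrix indexed by a countable set of \emph{letters}, with $q_*:=\sup|q_{ij}|<1$. We refer to \cite{BS94,No04} for what follows. The Fock space $\F$ is spanned by linearly independent vectors $e_\alpha$ indexed by words $\alpha$, with $e_\emptyset=\Omega$. Words of different lengths are orthogonal, and for words of the same length,
\begin{equation}\label{eq-inner}
\langle e_\alpha,e_\beta\rangle=\sum_{\sigma:\ \beta_{\sigma(p)}=\alpha_p\ \forall p}\ \ \prod_{p<p',\ \sigma(p)>\sigma(p')}q_{\alpha_p\alpha_{p'}} .
\end{equation}
The \emph{content} of a word is the multiset of its letters. Words of different contents are orthogonal.

Put $\ell_ie_\alpha=e_{i\alpha}$, $r_ie_\alpha=e_{\alpha i}$, and $D_ie_\alpha=(\prod_pq_{i\alpha_p})e_\alpha$. The operators $D_i$ are self-adjoint contractions. We have $\ell_i^*\ell_j-q_{ij}\ell_j\ell_i^*=\delta_{ij}$, so that $\|\ell_i\|^2=\|r_i\|^2\leq(1-|q_{ii}|)^{-1}$. Moreover, $\ell_ir_j=r_j\ell_i$ and
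\begin{equation}\label{eq-rules}
\ell_i^*r_j=r_j\ell_i^*+\delta_{ij}D_i,\qquad
D_ir_j=q_{ij}\,r_jD_i,\qquad
\ell_j^*D_i=q_{ij}\,D_i\ell_j^* .
\end{equation}

The algebra $M_Q$ is generated by the elements $s_i=\ell_i+\ell_i^*$. The vacuum state is a faithful trace $\tau$, and $M_Q'$ is generated by the elements $t_i=r_i+r_i^*=Js_iJ$, where $J$ is the antiunitary that reverses words. For a set $F$ of letters, let $\F_F$ be the closed span of the words in $F$, with orthogonal projection $p_F$. Let $M_F$ be the algebra generated by $(s_i)_{i\in F}$, and $\E_F$ the trace preserving conditional expectation onto it.

\medskip\noindent\textbf{Wick words.}
For a linear combination $\xi$ of words, let $W(\xi)\in M_Q$ and $W_r(\xi)\in M_Q'$ be the elements that map $\Omega$ to $\xi$. Thus $W(\xi)^*=W(J\xi)$ and $W_r(J\xi)=JW(\xi)J$. The Wick formula writes $W(e_\alpha)$ as a linear combination of products
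\begin{equation}\label{eq-wick}
\ell_{i_1}\cdots\ell_{i_a}\ell_{i_{a+1}}^*\cdots\ell_{i_m}^*,
\end{equation}
where $i_1\cdots i_m$ has the same content as $\alpha$. The same holds for $W_r(e_\alpha)$ with the operators $r_i$.

We also use its factorized form \cite{No04}. Let $\F^{m}$ be the subspace of length $m$, and let $L_a:\F^a\otimes\F\to\F$ be the concatenation map. There are a constant $C$ depending only on $q_*$, and linear maps $X_k$ from $\F^m$ into the Hilbert--Schmidt operators $\F^k\to\F^{m-k}$, such that
\begin{equation}\label{eq-nou}
W(\xi)=\sum_{k=0}^mL_{m-k}\,(X_k(\xi)\otimes1)\,L_k^*,\qquad
\|L_a\|\leq C,\qquad\|X_k(\xi)\|_{\rm HS}\leq C\|\xi\| .
\end{equation}

\subsection{Biexactness and the Akemann--Ostrand property}

Let $M\subset\B(L^2(M))$ be in standard form, with modular conjugation $J$. We call a state on $\B(L^2(M))$ \emph{admissible} if it vanishes on $\K$ and its restrictions to $M$ and to $M'$ are normal. We use the following formulation of the W$^*$-Akemann--Ostrand property.

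\begin{df}\upshape
We say that $M$ has \WAO\ if every admissible state $\omega$ satisfies
\[
\Bigl|\,\omega\Bigl(\sum_kx_ky_k\Bigr)\Bigr|\leq\Bigl\|\sum_kx_k\otimes y_k\Bigr\|_{\min}
\]
for all finite families $x_k\in M$ and $y_k\in M'$.
\end{df}

We refer to \cite{DP23} for the definition of biexactness, which we use only through the next theorem. For a tracial $M$ and $T\in\B(L^2(M))$, put
\[
\|T\|_{\infty,1}=\sup\{|\langle\hat a,T\hat b\rangle|:a,b\in M,\ \|a\|,\|b\|\leq1\},
\]
and let $\dist_{\infty,1}$ be the associated distance.

\begin{thm}[\cite{DP23}]\label{thm-DP}
The following hold.
\begin{enumerate}
\item The strong condition \textup{(AO)} of \cite{HI17} implies biexactness, and biexactness implies \WAO.
\item Let $M$ be tracial and weakly exact, with separable predual. Suppose that, for every finite set $\mathcal S\subset M$ and every $\varepsilon>0$, there is a u.c.p.\ map $\Theta:\B(L^2(M))\to\B(L^2(M))$ such that
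\[
\dist_{\infty,1}(\Theta(x)-x,\K)\leq\varepsilon,\qquad
\dist_{\infty,1}([\Theta(T),JxJ],\K)\leq\varepsilon\|T\|
\]
for all $x\in\mathcal S$ and $T\in\B(L^2(M))$. Then $M$ is biexact.
\end{enumerate}
\end{thm}

The second implication in (1) is \cite[Theorem~7.19]{DP23}. It is stated there modulo the closure of $\K$ in a topology for which admissible states are continuous. Assertion (2) follows from \cite[Theorem~7.3]{DP23}, and it is applied in this form in \cite[Section~3]{DY26}. Free Araki--Woods factors with separable predual, including the free group factors, satisfy the strong condition (AO) \cite{HI17}. Hence they have \WAO.

We record two standard permanence properties.

\begin{lem}\label{lem-perm}
The following hold.
\begin{enumerate}
\item Property \WAO\ passes to von Neumann subalgebras with expectation.
\item Let $B\subset M$ be a $\sigma$-weakly dense unital exact $C^*$-subalgebra. If the multiplication map $B\odot JBJ\to\B(L^2(M))/\K$ is min-continuous, then $M$ has \WAO.
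\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N\subset M$ be with expectation $E$, and let $e$ be the Jones projection onto $L^2(N)$. Then $exe=E(x)e$ and $eJxJe=JE(x)Je$ for $x\in M$. So if $\omega$ is admissible for $N$, then $T\mapsto\omega(eTe)$ is admissible for $M$. The two states agree on products of elements of $N$ and $JNJ$, since these commute with $e$.

(2) Let $\omega$ be admissible. By assumption, $x\otimes y\mapsto\omega(xy)$ is min-contractive on $B\odot JBJ$. By the Cauchy--Schwarz inequality, it is separately $\sigma$-weakly continuous on $M\odot M'$. Exact $C^*$-algebras are locally reflexive \cite[Chapter~9]{BO08}. Hence the inclusion of any finite dimensional operator system $\mathcal E\subset M$ is a point-$\sigma$-weak limit of c.c.p.\ maps $\mathcal E\to B$. Applying these maps to the first tensor factor gives min-contractivity on $M\odot JBJ$. We then argue in the same way with the second factor.
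\end{proof}

\section{Bounded elements of length two}

In this section, we put $M=\Gamma_q(H_\R,U_t)''$.

\subsection{A normalized $q$-commutator}

The following identity is the key to Theorem~\ref{thmA}.

\begin{lem}\label{lem-commutator}
Let $e\in\dom S$ be a unit vector with $e\perp Se$ and $\mu:=\|Se\|\leq1$. Put $f=\mu^{-1}Se$ and $c=W(e)$, and define a self-adjoint element of $M$ by
\[
y=\frac1\mu\Bigl(c^*c-q\,cc^*-(1-q\mu^2)1\Bigr).
\]
Then the following hold.
\begin{enumerate}
\item With $b=\ell(f)\ell(e)-q\,\ell(e)\ell(f)$, we have
\[
y=b+b^*+(1-q^2)\mu\,\ell(f)\ell(f)^* .
\]
In particular, $\|y\|\leq5C_q$.
\item The vector $\zeta:=y\Omega=f\otimes e-q\,e\otimes f$ satisfies $\|\zeta\|^2=1-q^2$ and $J\zeta=\Delta^{1/2}\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $c=\ell(e)+\mu\ell(f)^*$, we have
\begin{align*}
c^*c&=\ell(e)^*\ell(e)+\mu\bigl(\ell(f)\ell(e)+\ell(e)^*\ell(f)^*\bigr)+\mu^2\ell(f)\ell(f)^*,\\
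cc^*&=\ell(e)\ell(e)^*+\mu\bigl(\ell(e)\ell(f)+\ell(f)^*\ell(e)^*\bigr)+\mu^2\ell(f)^*\ell(f).
\end{align*}
By \eqref{eq-qccr}, we have $\ell(e)^*\ell(e)-q\ell(e)\ell(e)^*=1$ and $\ell(f)^*\ell(f)=1+q\ell(f)\ell(f)^*$. Hence
\[
c^*c-q\,cc^*=(1-q\mu^2)1+\mu(b+b^*)+(1-q^2)\mu^2\ell(f)\ell(f)^* .
\]
This gives the formula. It expresses $y$ as a sum of five terms, each of norm at most $C_q$ by \eqref{eq-row}.

(2) The vectors $f\otimes e$ and $e\otimes f$ have norm $1$ and inner product $q$. So $\|\zeta\|^2=1-2q^2+q^2$. Since $y=y^*$, we have $J\Delta^{1/2}\zeta=\zeta$.
\end{proof}

We next choose the vectors to which Lemma~\ref{lem-commutator} will be applied.

\begin{lem}\label{lem-subspaces}
Assume that $H$ is infinite dimensional. There are nonzero closed $U$-invariant subspaces $H_n\subset H$ and numbers $a_n\geq1$, for $n\geq1$, such that:
\begin{enumerate}
\item the subspaces $H_1,IH_1,H_2,IH_2,\dots$ are mutually orthogonal;
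\item the spectrum of $A|_{H_n}$ is contained in $[a_n,(1+\frac1n)a_n]$.
\end{enumerate}
If $U$ is almost periodic, each $H_n$ can be taken to be spanned by an eigenvector of $A$.
\end{lem}

\begin{proof}
If $\ker(A-1)$ is infinite dimensional, choose an orthonormal sequence $(h_n)_n$ of $U$-invariant vectors in $H_\R$, and put $H_n=\C(h_{2n}+ih_{2n+1})$.

Otherwise $H_+=1_{(1,\infty)}(A)H$ is infinite dimensional, because $IH_+=1_{(0,1)}(A)H$. As $H_+\perp IH_+$, it suffices to find mutually orthogonal subspaces of $H_+$ satisfying (2). If $H_+$ contains an orthonormal sequence of eigenvectors, we take the lines that they span. This is always the case if $U$ is almost periodic. If there is no such sequence, then $A|_{H_+}$ has a nonzero continuous part. We can then choose pairwise disjoint, sufficiently short intervals in $(1,\infty)$ with nonzero spectral subspaces, and take these subspaces.
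\end{proof}

\subsection{Proofs of Theorem~\ref{thmA} and Corollary~\ref{corC}}

\begin{prop}\label{prop-fail}
If $q\neq0$ and $H$ is infinite dimensional, then $M$ does not have \WAO. If $U$ is also almost periodic, then $M_\varphi$ does not have \WAO.
\end{prop}

\begin{proof}
Take $H_n$ as in Lemma~\ref{lem-subspaces}, and choose unit vectors $e_n\in H_n$. Then $Se_n\in IH_n$ and $\|Se_n\|\leq1$. Let $f_n,y_n,\zeta_n$ be given by Lemma~\ref{lem-commutator}. Both $(e_n)_n$ and $(f_n)_n$ are orthonormal sequences.

The vector $\zeta_n$ lies in $H_n\otimes IH_n+IH_n\otimes H_n$, where $\Delta$ has spectrum in $[(1+\frac1n)^{-1},1+\frac1n]$. Since $J\zeta_n=\Delta^{1/2}\zeta_n$, we obtain
\begin{equation}\label{eq-zeta}
\|J\zeta_n-\zeta_n\|\leq\frac1n,\qquad
\langle\zeta_n,J\zeta_n\rangle\geq\frac{1-q^2}{\sqrt2}.
\end{equation}
Fix a free ultrafilter $\mathcal U$ on $\N$, and define a state on $\B(\F_q(H))$ by
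\[
\omega(T)=\frac1{1-q^2}\lim_{n\to\mathcal U}\langle\zeta_n,T\zeta_n\rangle .
\]

\begin{claim}
The state $\omega$ is admissible, and $\omega(y_kJy_kJ)\geq q^4(1-q^2)/\sqrt2$ for every $k$.
\end{claim}

\begin{proof}[{\bf Proof of Claim}]
The vectors $\zeta_n$ are mutually orthogonal, so $\omega$ vanishes on $\K$. For positive elements $x\in M$ and $x'\in M'$, the identities $\zeta_n=y_n\Omega$ and $J\zeta_n=Jy_nJ\Omega$ give
\[
\langle\zeta_n,x'\zeta_n\rangle\leq\|y_n\|^2\langle\Omega,x'\Omega\rangle,\qquad
\langle J\zeta_n,xJ\zeta_n\rangle\leq\|y_n\|^2\langle\Omega,x\Omega\rangle .
\]
By \eqref{eq-zeta} and the bound $\|y_n\|\leq5C_q$, the restrictions of $\omega$ to $M$ and $M'$ are dominated by a multiple of the vacuum state. They are therefore normal.

Put $K_n=H_n\oplus IH_n$, and let $n\neq k$. The operators $\ell(e_k)^*$ and $\ell(f_k)^*$ vanish on $\F_q(K_n)$. Hence $y_k\xi=\zeta_k\otimes\xi$ for $\xi\in\F_q(K_n)$, by Lemma~\ref{lem-commutator}(1). Applying this to $\zeta_n$ and $J\zeta_n$, we get
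\[
\langle\zeta_n,y_kJy_kJ\zeta_n\rangle
=\langle\zeta_k\otimes\zeta_n,\zeta_n\otimes J\zeta_k\rangle
=q^4\,\langle\zeta_k,J\zeta_k\rangle\,\|\zeta_n\|^2 .
\]
For the last equality, note that $K_k\perp K_n$. So the only contributing permutations exchange the two blocks of length two, which accounts for four inversions, and act arbitrarily inside each block. The claim follows from \eqref{eq-zeta}.
\end{proof}

We now estimate the minimal norm of $z_d=\sum_{k=1}^dy_k\otimes Jy_kJ$. By Lemma~\ref{lem-commutator}(1), $z_d$ is a sum of five operators on $\F_q(H)\otimes\F_q(H)$. Each of them, or its adjoint, has the form
\[
\sum_{k=1}^d\ell(h_k)w_k\otimes Jy_kJ,
\]
where $(h_k)_k$ is $(e_k)_k$ or $(f_k)_k$, and $\|w_k\|\leq C_q^{1/2}$. We write this sum as the product of the row $(\ell(h_k)\otimes1)_k$ and the column $(w_k\otimes Jy_kJ)_k$. By \eqref{eq-row}, its norm is at most $C_q^{1/2}\cdot5C_q^{3/2}\sqrt d$. Thus $\|z_d\|_{\min}\leq25C_q^2\sqrt d$.

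If $M$ had \WAO, the claim would give
\[
\frac{q^4(1-q^2)}{\sqrt2}\,d\leq25C_q^2\sqrt d\qquad\text{for all }d,
\]
which is impossible as $q\neq0$.

Finally, assume that $U$ is almost periodic, and take the $e_n$ to be eigenvectors of $A$. Then $W(e_n)$ is an eigenvector of the modular group, so $y_n\in M_\varphi$ and $\zeta_n\in L^2(M_\varphi)$. The same formula for $\omega$ defines an admissible state on $\B(L^2(M_\varphi))$, and the same contradiction follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thmA}}]
The implication (1)$\Rightarrow$(2) is known. If $\dim H<\infty$, the $C^*$-algebra generated by $\ell(H)$ is nuclear \cite{Ku23}. It contains $A_q$ and commutes with $JA_qJ$ modulo $\K$; see \cite{Sh04,KSW23}. This is the strong condition (AO). Theorem~\ref{thm-DP}(1) now gives (1)$\Rightarrow$(2)$\Rightarrow$(3), and Proposition~\ref{prop-fail} gives (3)$\Rightarrow$(1).
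\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{corC}}]
By Proposition~\ref{prop-fail} and Lemma~\ref{lem-perm}(1), it suffices to know that the target algebras have \WAO. In (3), note that every von Neumann subalgebra of a free group factor is with expectation. The targets in (2) and (3) were discussed after Theorem~\ref{thm-DP}.

For (1), we give an argument that does not rely on \cite{Ku23}. When $\dim K_\R<\infty$, the algebra $A_{q'}$ is exact \cite{KN11}. Moreover, the multiplication map from $A_{q'}\odot JA_{q'}J$ into the Calkin algebra is min-continuous, by Isono's \cite[Theorem~A]{Is26} for the trivial group. So Lemma~\ref{lem-perm}(2) applies.
\end{proof}

\section{An obstruction from the columns of $Q$}

From now on, $Q$ is as in Theorem~\ref{thmB}, and we write $M=M_Q$. We start with a Haagerup-type inequality for two tensor factors.

\begin{lem}\label{lem-haagerup}
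For every $m$ and every linear combination $c$ of tensors $e_\alpha\otimes e_\beta$ with $\alpha,\beta$ of length $m$,
\[
\|(W\otimes W_r)(c)\|_{\min}\leq C^6(m+1)^2\|c\|,
\]
where $\|c\|$ is the norm in the Hilbert space $\F^m\otimes\F^m$.
\end{lem}

\begin{proof}
The linear unitary $\Sigma$ that reverses words satisfies $W_r(\eta)=\Sigma W(\Sigma\eta)\Sigma$. It therefore suffices to estimate $(W\otimes W)(c)$. By \eqref{eq-nou}, this is a sum of $(m+1)^2$ operators. Up to a permutation of the tensor factors, they are
\[
(L_{m-k}\otimes L_{m-k'})\bigl((X_k\otimes X_{k'})(c)\otimes1\bigr)(L_k\otimes L_{k'})^* .
\]
The operator norm of $(X_k\otimes X_{k'})(c)$ is at most its Hilbert--Schmidt norm, which is at most $C^2\|c\|$.
\end{proof}

\begin{prop}\label{prop-necessary}
If $M$ has \WAO, then $\kappa(Q)\leq1$.
\end{prop}

\begin{proof}
Fix $F=\{1,\dots,n\}$ and a free ultrafilter $\mathcal U$ on $\N$, and put $v_i=\lim_{j\to\mathcal U}q_{ij}$ for $i\in F$. We have to show that $\|v\|_2\leq1$. Consider the state
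\[
\omega(T)=\lim_{j\to\mathcal U}\langle e_j,Te_j\rangle .
\]
It vanishes on $\K$. Since $e_j=s_j\Omega=t_j\Omega$ and $\sup_j\|s_j\|<\infty$, its restrictions to $M$ and $M'$ are dominated by a multiple of the vacuum state. So $\omega$ is admissible.

Fix $m$. Choose an orthonormal basis $\mathcal B$ of $\F_F\cap\F^m$ in which each vector $\xi$ is a combination of words of a single content, and put $v_\xi=\prod_pv_{\alpha_p}$ for any such word $\alpha$. Each content accounts for as many basis vectors as words. Hence
\[
\sum_{\xi\in\mathcal B}v_\xi^2=\sum_{\alpha\in F^m}\prod_{p=1}^mv_{\alpha_p}^2=\|v\|_2^{2m}.
\]
For $j\notin F$ and $\xi\in\mathcal B$, the Wick formula and \eqref{eq-inner} give
\[
\langle e_j,W(\xi)W_r(J\xi)e_j\rangle
=\langle J\xi\otimes e_j,e_j\otimes J\xi\rangle
=\langle J\xi,D_jJ\xi\rangle .
\]
Thus $\omega(W(\xi)W_r(J\xi))=v_\xi$. We apply \WAO\ and Lemma~\ref{lem-haagerup} to $c=\sum_{\xi\in\mathcal B}v_\xi\,\xi\otimes J\xi$, which has norm $\|v\|_2^m$. We obtain
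\[
\|v\|_2^{2m}\leq C^6(m+1)^2\|v\|_2^m .
\]
Letting $m\to\infty$ gives $\|v\|_2\leq1$.
\end{proof}

\section{Coarse bimodules and an auxiliary letter}

In this section, we verify the hypotheses of Theorem~\ref{thm-DP}(2) when $\kappa(Q)\leq1$.

\subsection{A Hilbert--Schmidt criterion}

The next lemma holds for any matrix as in Subsection~\ref{sub-mixed}. We will apply it to an enlargement of $Q$. Its proof commutes left operators past right ones, as in \cite{SW18} and \cite[Section~6]{Is26}, while keeping track of all the diagonal operators that appear.

Fix a finite set $F$ of letters, and call the other letters \emph{external}. If a word $\alpha$ has external letters $j_1,\dots,j_k$, counted with multiplicity, define $v^\alpha\in\R^F$ by
\[
v^\alpha_i=q_{ij_1}\cdots q_{ij_k}\qquad(i\in F).
\]

\begin{lem}\label{lem-coarse}
Let $\mathcal H\subset\F$ be an $M_F$-subbimodule that is the closed span of a set of words $\alpha$ with $\|v^\alpha\|_2<1$. Then $\mathcal H$ embeds into a multiple of the coarse bimodule $\F_F\otimes\F_F$.
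\end{lem}

\begin{proof}
Fix one of these words $\alpha$, with external letters $j_1,\dots,j_k$.

\begin{claim}
The operator $X=p_FW(e_\alpha)^*W_r(e_\alpha)p_F$ is Hilbert--Schmidt.
\end{claim}

\begin{proof}[{\bf Proof of Claim}]
Expand both Wick words as in \eqref{eq-wick}. Creation and annihilation operators with letters in $F$ commute with $p_F$. A term vanishes if it contains an external left creation operator or an external right annihilation operator. So it suffices to treat operators
\[
Y=p_F\,\ell_{i_1}^*\cdots\ell_{i_a}^*\,r_{i'_1}\cdots r_{i'_b}\,p_F,
\]
in which each of the words $i_1\cdots i_a$ and $i'_1\cdots i'_b$ has exactly the external letters $j_1,\dots,j_k$.

The rules \eqref{eq-rules} rewrite $Y$ as a finite linear combination of terms $p_FRDLp_F$. Here $R$ is a product of operators $r_i$, $D$ is a product of operators $D_i$, and $L$ is a product of operators $\ell_i^*$. If $R$ contains an external letter, then $p_FR=0$. In each remaining term, every external $r_j$ has been contracted with an $\ell_j^*$. Therefore $R$ and $L$ involve only letters of $F$, and $D$ contains the factor $D_{j_1}\cdots D_{j_k}$.

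This factor is self-adjoint, and it multiplies a word $\beta$ in $F$ by $\prod_pv^\alpha_{\beta_p}$. The square of its Hilbert--Schmidt norm on $\F_F$ is therefore $\sum_{n\geq0}\|v^\alpha\|_2^{2n}<\infty$.
\end{proof}

For $a\in M_F$ and $b\in JM_FJ$, we have
\[
\langle e_\alpha,ab\,e_\alpha\rangle
=\langle W_r(e_\alpha)a^*\Omega,W(e_\alpha)b\Omega\rangle
=\langle XJa\Omega,b\Omega\rangle .
\]
By the claim, the right-hand side equals $\langle\Xi,a\Omega\otimes b\Omega\rangle$ for some vector $\Xi\in\F_F\otimes\F_F$. So the coefficient of $e_\alpha$ extends to a normal functional on $M_F\ovt JM_FJ$. The vectors $e_\alpha$ are total in $\mathcal H$. Hence the representation of $M_F\odot JM_FJ$ on $\mathcal H$ extends to a normal representation of $M_F\ovt JM_FJ$, and this is contained in a multiple of the standard one.
\end{proof}

\subsection{Proofs of Theorem~\ref{thmB} and Corollary~\ref{corD}}

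We first deduce weak exactness from the approximation property of Junge and Zeng \cite{JZ19}, by the usual slice map argument.

\begin{lem}\label{lem-exact}
The algebra $M=M_Q$ is weakly exact.
\end{lem}

\begin{proof}
Let $\mathcal J$ be a closed ideal in a unital $C^*$-algebra $B$. Let $\pi$ be a representation of $M\otimes_{\min}B$ that is normal on $M$ and vanishes on $M\odot\mathcal J$. We have to show that $\pi(z)=0$ for every $z$ in the kernel of $M\otimes_{\min}B\to M\otimes_{\min}(B/\mathcal J)$.

If $\psi:M\to M$ has finite rank, then $(\psi\otimes\id)(z)\in M\odot\mathcal J$, so $\pi((\psi\otimes\id)(z))=0$. This equality passes to point-$\sigma$-weak limits of nets that are bounded in the cb-norm, because $\pi$ is normal on $M$. For finite $F$, the algebra $M_F$ has the weak$^*$ completely bounded approximation property \cite{JZ19}. So the equality holds for $\psi=\E_F$, and then for $\psi=\id$.
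\end{proof}

\begin{prop}\label{prop-sufficient}
If $\kappa(Q)\leq1$, then $M$ is biexact.
\end{prop}

\begin{proof}
Fix a finite set $\mathcal S\subset M$ and $\varepsilon>0$. For each $x\in\mathcal S$, choose a polynomial $x_0$ in the $s_i$ with $\|x-x_0\|_2\leq\varepsilon/4$. Choose $F=\{1,\dots,n\}$ containing all the letters used. Then $\|x-\E_F(x)\|_2\leq\varepsilon/4$ as well. We let $0<\theta<\pi/2$ and $0<\delta<1$ be parameters, to be fixed below.

\medskip\noindent\textbf{The enlarged algebra.}
We add a copy $\bar i$ of each letter $i\in\N$, and one auxiliary letter $0$. We extend $Q$ symmetrically by
\[
q_{i\bar j}=q_{\bar i\bar j}=q_{ij},\qquad
q_{0i}=q_{0\bar i}=1-\delta,\qquad q_{00}=0 .
\]
The supremum of the absolute values of the entries is still less than $1$. Let $\widetilde\F$ be the Fock space of the extended matrix. The algebras $M$ and $M'$ act normally on $\widetilde\F$, through the operators $s_i$ and $t_i$ with $i\in\N$.

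Let $U_\theta:\F\to\widetilde\F$ replace each tensor factor $e_i$ by $\cos\theta\,e_i+\sin\theta\,e_{\bar i}$. It is an isometry by \eqref{eq-inner}. Since $q_{00}=0$, the operator $\ell_0$ is an isometry too. We put
\[
V=\ell_0U_\theta:\F\to\widetilde\F,\qquad\rho=(1-\delta)\cos\theta .
\]

For $i\in\N$, we have $\ell_i^*\ell_0=(1-\delta)\ell_0\ell_i^*$ and $\ell_i^*U_\theta=\cos\theta\,U_\theta\ell_i^*$. Thus $\ell_i^*V=\rho V\ell_i^*$. By \eqref{eq-wick}, $V^*W(\xi)V=\rho^mW(\xi)$ for every word $\xi\in\F^m$. By normality, $\Phi(x):=V^*xV$ belongs to $M$ for all $x\in M$, and $\Phi$ acts on $L^2(M)$ as multiplication by $\rho^m$ on $\F^m$.

On the other hand, $\ell_0$ commutes with $t_i$ and $t_{\bar i}$, so that
\[
Vt_i=(\cos\theta\,t_i+\sin\theta\,t_{\bar i})V\qquad(i\in\N).
\]
The norms of $t_i$ and $t_{\bar i}$ on $\widetilde\F$ are at most $2(1-q_*)^{-1/2}$, independently of $\delta$. Hence $\|Vy-yV\|\to0$ as $\theta\to0$, uniformly in $\delta$, for every polynomial $y$ in the $t_i$.

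We now fix $\theta$ and $\delta$ so small that, for every $x\in\mathcal S$,
\begin{equation}\label{eq-choice}
\|\Phi(\E_F(x))-x\|_2\leq\varepsilon,\qquad
\|Vy-yV\|\leq\varepsilon/4\quad\text{for }y\in\{Jx_0J,Jx_0^*J\}.
\end{equation}

\medskip\noindent\textbf{The coarse part.}
Since $\kappa(Q)\leq1$ and $\delta>0$, we can choose $N\geq n$ and $m\geq1$ such that
\[
(1-\delta)^2\sum_{i\in F}q_{ij}^2<1\quad\text{for all }j>N,\qquad nq_*^{2m}<1 .
\]
Let $\mathcal H\subset\widetilde\F$ be the closed span of the words that contain the letter $0$ and satisfy at least one of the following conditions:
\begin{enumerate}
\item[(a)] they contain a letter $j$ or $\bar j$ with $j>N$;
\item[(b)] they contain at least $m$ barred letters.
\end{enumerate}
Let $P$ be the orthogonal projection onto $\mathcal H$. These conditions depend only on the external letters, so $\mathcal H$ is an $M_F$-bimodule. For such a word $\alpha$, we have $|v^\alpha_i|\leq(1-\delta)|q_{ij}|$ in case (a), and $|v^\alpha_i|\leq q_*^m$ in case (b). In both cases $\|v^\alpha\|_2<1$.

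By Lemma~\ref{lem-coarse}, there is an $M_F$-bimodular isometry $\iota:\mathcal H\to\F_F\otimes\F_F\otimes\ell^2$. Define a completely positive contraction
\[
\Psi:\B(\F)\to P\B(\widetilde\F)P,\qquad
\Psi(T)=\iota^*(p_FTp_F\otimes1\otimes1)\iota .
\]
Its range commutes with the right action of $M_F$, and $\Psi(x)=\E_F(x)P$ for $x\in M$.

\begin{claim}
The operator $(1-P)V$ is compact.
\end{claim}

\begin{proof}[{\bf Proof of Claim}]
It vanishes on the words that contain a letter $j>N$. The orthogonal complement of these words is the direct sum of the finite dimensional spaces $\F_{\{1,\dots,N\}}\cap\F^l$, which $(1-P)V$ maps to mutually orthogonal subspaces.

Let $\xi$ be a unit vector in the $l$-th space. For $|z|=1$, let $Z_z$ be the unitary that multiplies a word with $k$ barred letters by $z^k$. It commutes with $\ell_0$, and \eqref{eq-inner} gives
\[
\langle V\xi,Z_zV\xi\rangle=(\cos^2\theta+z\sin^2\theta)^l .
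\]
Comparing Fourier coefficients, we obtain
\[
\|(1-P)V\xi\|^2=\sum_{k<m}\binom lk(\cos\theta)^{2(l-k)}(\sin\theta)^{2k}.
\]
This does not depend on $\xi$, and it tends to $0$ as $l\to\infty$.
\end{proof}

\noindent\textbf{The u.c.p.\ map.}
For $T\in\B(\F)$, put
\[
\Theta(T)=V^*\Psi(T)V+\langle\Omega,T\Omega\rangle\,V^*(1-P)V .
\]
Then $\Theta$ is u.c.p., and the second summand is compact by the claim. Let $x\in\mathcal S$. Again by the claim, $\Theta(x)-\Phi(\E_F(x))$ is compact. Since $\|a\|_{\infty,1}\leq\|a\|_2$ for $a\in M$, it follows from \eqref{eq-choice} that
\[
\dist_{\infty,1}(\Theta(x)-x,\K)\leq\varepsilon .
\]

Next, put $y=Jx_0J$. As $\Psi(T)$ commutes with $y$, we have
\[
[V^*\Psi(T)V,y]=V^*\Psi(T)(Vy-yV)-(Vy^*-y^*V)^*\Psi(T)V .
\]
By \eqref{eq-choice}, this has operator norm at most $\varepsilon\|T\|/2$. Finally, the definition of $\|\cdot\|_{\infty,1}$ gives
\[
\|[\Theta(T),J(x-x_0)J]\|_{\infty,1}\leq2\|T\|\,\|x-x_0\|_2\leq\varepsilon\|T\|/2 .
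\]
Therefore $\dist_{\infty,1}([\Theta(T),JxJ],\K)\leq\varepsilon\|T\|$. By Lemma~\ref{lem-exact} and Theorem~\ref{thm-DP}(2), $M$ is biexact.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thmB}}]
The implications (1)$\Rightarrow$(2), (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1) are Proposition~\ref{prop-sufficient}, Theorem~\ref{thm-DP}(1) and Proposition~\ref{prop-necessary}, respectively.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{corD}}]
In (1), we have $\kappa(Q)=0$. In (2), the columns converge pointwise to $(q^i)_{i\geq1}$, so $\kappa(Q)^2=q^2/(1-q^2)$. This is at most $1$ exactly when $q^2\leq1/2$. The last assertion follows from Lemma~\ref{lem-perm}(1), since free group factors have \WAO.
\end{proof}

\end{document}
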